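\documentclass[12pt,reqno]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Rm}{\mathrm{R}}
\newcommand{\tp}{\otimes}
\newcommand{\al}{\alpha}
\newcommand{\bt}{\beta}
\newcommand{\gm}{\gamma}
\newcommand{\dt}{\delta}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}

\newtheorem{thm}{Theorem}[section]
\newtheorem{propn}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}
\title{Factorization of Shapovalov elements:\\ a short proof and a correction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
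A theorem of Mudrov expresses the Shapovalov element $\theta_{\bt,1}$ of a simple Lie
algebra or its quantum group through a matrix element of the inverse Shapovalov form,
attached to any simple root $\al$ in the support of $\bt$. It also presents
$\theta_{\bt,m}$ as a product of $m$ shifted copies of that element. We prove the first
assertion in full. The second is false as stated, already for $\mathfrak{so}(5)$: we show
that it holds exactly when $\al^\vee$ enters $\bt^\vee$ with coefficient $1$. Our proof of
the factorization uses a single intertwining operator, and it yields a substitute formula
for the remaining cases.
\end{abstract}

{\small \underline{AMS classification codes}: 17B10, 17B37}

\section{Introduction}

Homomorphisms between Verma modules are determined by singular vectors. The basic ones are
labelled by a positive root $\bt$ and a positive integer $m$. They occur when the highest
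weight $\la$ lies on a Kac--Kazhdan hyperplane $\Hc_{\bt,m}$, and they are obtained from the
highest vector by applying the Shapovalov element $\theta_{\bt,m}(\la)$ \cite{Sh}.

These elements can be built by induction over simple reflections \cite{KL,Mus}, by means of
complex powers of root vectors \cite{MFF}, or from extremal projectors \cite{Zh}. Mudrov
related them to the inverse Shapovalov form, whose matrix elements he had computed in
\cite{M1}. In \cite{M2} he factorized $\theta_{\bt,m}$ using finite-dimensional auxiliary
modules. This covers all roots except one in each of the types $G_2$, $F_4$, $E_8$. Explicit
factors for the non-exceptional types are given in \cite{AM}.

The main theorem of \cite{M3} (Theorem 5.3; we follow the arXiv version of January 2023) admits
infinite-dimensional auxiliary modules and has no exceptions. Let $\al$ be any simple root
that enters $\bt$, with multiplicity $\ell_{\al,\bt}>0$, and put
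$$
c=(\omega_\al,\bt^\vee)=\ell_{\al,\bt}\frac{(\al,\al)}{(\bt,\bt)},\qquad
\nu_b=\frac{\omega_\al}{c}.
$$
The number $c$ is the coefficient of $\al^\vee$ in $\bt^\vee$, so it is a positive integer.
The theorem makes two assertions. The first is that the rescaled matrix element
$\theta_\bt=\langle\tilde h_\al|\tilde f_\bt\rangle[\eta_\bt]_q$ of the adjoint module is a
Shapovalov element of degree $1$. The second is that, for all $m$,
\begin{equation}\label{fact}
\theta_{\bt,m}(\la)\propto\theta_\bt(\la_{m-1})\cdots\theta_\bt(\la_1)\theta_\bt(\la_0),
\qquad \la_k=\la+k(\nu_b-\bt),\quad \la\in\Hc_{\bt,m}.
\end{equation}
In the notation of \cite{M3}, the right-hand side is the value at $\la$ of
$(\tau_{\nu_b}^{m-1}\theta_\bt)\cdots(\tau_{\nu_b}\theta_\bt)\theta_\bt$.

\emph{The theorem cannot be proved in this generality, because the second assertion is
false.} Example \ref{ex} refutes it by a direct calculation in $\mathfrak{so}(5)$. We prove
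the first assertion for all pairs $(\al,\bt)$ and the second for all pairs with $c=1$. We also
prove that the second fails for every other pair. These results hold for $q=1$ and for each
$q$ that is not a root of unity.

The method is as follows. Take a finite-dimensional module $V$ of highest weight $\phi$ with
$(\phi,\bt^\vee)=1$, and the intertwiner $V_{\la+\phi-\bt}\to V\tp V_\la$ of Verma modules.
Apply it to the singular vector of degree $m-1$. The image is singular, and since $\phi-m\bt$
is not a weight of $V$, only its component along the highest vector of $V$ survives. This
gives $\theta_{\bt,m}$ as $\theta_{\bt,m-1}$ times one matrix element. That matrix element
agrees with the adjoint one because both come from linear functionals in the same
one-dimensional space. The argument needs none of the tensor powers, dynamical twists, route
summations and estimates of pole orders used in \cite{M2,M3}. It also avoids the deformation
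argument by which \cite{M3} passes to the adjoint module.

The closest earlier work is \cite{M2,M3}, from which we take the intertwiner and the use of
an extreme component of a singular vector. Following a singular vector through an intertwiner
is an old idea. It underlies the fusion method of \cite{BDIZ,BS} and the dynamical Weyl group
\cite{EV}. The two lemmas of Section 3 are essentially known, see \cite{ES}. So is the
classical case of Lemma \ref{limit}, see \cite{KL,Mus}. We include their proofs, and no result
of \cite{M2,M3} is used in our arguments.

The case $c=1$ is finished in Section 4. Section 5 is needed only for $c>1$. Much of it serves
to show that $\theta_\bt$ does not vanish for any particular value of $q$.

\section{Preliminaries}

Let $\g$ be a simple complex Lie algebra with Cartan subalgebra $\h$, positive roots $\Rm^+$,
simple roots $\Pi$, root lattice $\Gamma$ and Weyl group $W$. Short roots have square length
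$2$. The symbols $\rho$, $\omega_\gm$, $\bt^\vee$ and $s_\bt$ denote the half-sum of positive
roots, fundamental weights, coroots and reflections. We write $\mu\leqslant\nu$ if
$\nu-\mu\in\Z_+\Pi$. For a positive root $\bt=\sum_{\gm\in\Pi}\ell_{\gm,\bt}\gm$, let
$\Pi_\bt$ be the set of $\gm$ with $\ell_{\gm,\bt}>0$.

Let $q=\exp\hbar$ be a complex number that is not a root of unity, and put
$[z]_q=\frac{q^z-q^{-z}}{q-q^{-1}}$. The quantum group $U=U_q(\g)$ has generators
$e_\gm,f_\gm,q^{\pm h_\gm}$, $\gm\in\Pi$, with $[e_\gm,f_\dt]=\dt_{\gm\dt}[h_\gm]_q$ and
$$
\Delta(e_\gm)=e_\gm\tp q^{h_\gm}+1\tp e_\gm,\qquad
\Delta(f_\gm)=f_\gm\tp 1+q^{-h_\gm}\tp f_\gm .
$$
We also allow $\hbar=0$, in which case $U=U(\g)$ and $[z]_q=z$. The subalgebras $U^+$ and
$U^-$ generated by the $e_\gm$ and by the $f_\gm$ have no zero divisors. Their subspaces of
weight $\pm\mu$ are denoted by $U^\pm_\mu$. Let $\si$ be the automorphism of $U$ with
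$e_\gm\leftrightarrow f_\gm$ and $h_\gm\mapsto-h_\gm$. Let $\dagger$ be the anti-involution
that fixes the Cartan generators and has $f_\gm^\dagger=-q^{-h_\gm}e_\gm$.

All modules are graded by $\h^*$, and $q^{h_\gm}$ acts on the weight space $V[\nu]$ by
$q^{(\nu,\gm)}$. A vector is \emph{singular} if it is killed by all $e_\gm$. The Verma module
$V_\la=U^-v_\la$ carries a symmetric form with $(xv,w)=(v,x^\dagger w)$ and
$(v_\la,v_\la)=1$. We put $(x,y)_\la=(xv_\la,yv_\la)$ for $x,y\in U^-$, and let $G_\mu(\la)$
be the Gram matrix in a fixed basis of $U^-_\mu$. Finally, set
$\eta_\mu(\la)=(\la+\rho,\mu)-\frac12(\mu,\mu)$.

We use four standard facts \cite{H,J,L1,APW}.
\begin{itemize}
\item[(F1)] Up to a nowhere vanishing factor \cite{Sh,DCK},
$$
\det G_\mu(\la)=\prod_{\nu\in\Rm^+}\prod_{k\geqslant1}
\bigl[(\la+\rho,\nu)-\tfrac k2(\nu,\nu)\bigr]_q^{\dim U^-_{\mu-k\nu}}.
$$
\item[(F2)] If $V_\la$ has a non-zero singular vector of weight $\la-\mu$, then
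$[\eta_\mu(\la)]_q=0$. This is the condition imposed by the Casimir operator.
\item[(F3)] The simple module of dominant integral highest weight $\phi$ is finite-dimensional
and has the classical character. As a $U^-$-module it is
$U^-/\sum_\gm U^-f_\gm^{(\phi,\gm^\vee)+1}$.
\item[(F4)] If $\dim V<\infty$, then $V\tp V_\la$ has a filtration with quotients
$V_{\la+\nu}$, where $\nu$ runs over the weights of $V$ with their multiplicities.
\end{itemize}

Let $\tilde\g$ be the simple module whose highest weight is the maximal root. Choose non-zero
vectors $\tilde f_\nu\in\tilde\g[-\nu]$, $\nu\in\Rm^+$. The vectors
$\tilde h_\gm=e_\gm\tilde f_\gm$, $\gm\in\Pi$, form a basis of $\tilde\g[0]$, and
$e_\gm\tilde f_\nu\neq0$ whenever $\nu-\gm\in\Rm^+$, see \cite[Theorem 0.6]{L2}.

Fix $\bt\in\Rm^+$. For $m\geqslant0$ put
$$
d_m(\la)=\bigl[(\la+\rho,\bt)-\tfrac m2(\bt,\bt)\bigr]_q,\qquad
\Hc_{\bt,m}=\{\la\in\h^*\mid d_m(\la)=0\},
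$$
so that $d_1=[\eta_\bt]_q$. The sets $\Hc_{\bt,m}$ are pairwise disjoint, and each is a union
of parallel hyperplanes. Call $\la\in\Hc_{\bt,m}$ \emph{generic} if $[(\la,\mu)+r]_q\neq0$ for
all $r\in\Q$ and $\mu\in\Gamma\setminus\Z\bt$. This removes countably many proper affine
subspaces from each hyperplane, and the condition is preserved by shifts from $\Q\Gamma$.

\begin{lemma}\label{generic}
Let $m\geqslant1$ and let $\la\in\Hc_{\bt,m}$ be generic. For $0<\mu<m\bt$, the matrix
$G_\mu(\la)$ is invertible and $V_\la[\la-\mu]$ has no non-zero singular vectors. The function
$\det G_{m\bt}$ has a simple zero at $\la$. The kernel of $G_{m\bt}(\la)$ is a line, and it
corresponds to the space of singular vectors in $V_\la[\la-m\bt]$.
\end{lemma}
\begin{proof}
The only factor in (F1) that can vanish at $\la$ is $d_m$. Its exponent is $0$ for
$\mu<m\bt$ and $1$ for $\mu=m\bt$. The kernel of the form is a submodule, and it contains all
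singular vectors of weight below $\la$.
\end{proof}

We denote a generator of this line by $\theta_{\bt,m}(\la)$. A meromorphic function
$\Hc_{\bt,m}\to U^-_{m\bt}$ is a \emph{Shapovalov element of degree $m$} if its values at
generic points are multiples of $\theta_{\bt,m}(\la)$ and it does not vanish identically on any
of the hyperplanes. By continuity, it gives a singular vector wherever it is regular. The sign
$\propto$ means equality up to a non-zero scalar.

\section{Matrix elements of the inverse Shapovalov form}

For a linear functional $\psi$ on $U^-_\mu$, define $S_\psi(\la)=G_\mu(\la)^{-1}\psi\in U^-_\mu$.
In other words,
\begin{equation}\label{rep}
\bigl(y,S_\psi(\la)\bigr)_\la=\psi(y)\qquad\text{for all } y\in U^-_\mu .
\end{equation}
Let $v_a,v_b$ be members of a weight basis of a module, and let $\psi(y)$ be the
$v_b$-coordinate of $\si(y)v_a$. Then $S_\psi$ is the matrix element
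$\langle v_b|v_a\rangle$ of the inverse Shapovalov form
$\sum_\mu\sum_{i,j}(G_\mu^{-1})_{ij}\,\si(y_i)\tp y_j$, where $\{y_i\}$ is the basis of
$U^-_\mu$. In particular, for $\al\in\Pi_\bt$,
$$
\theta_\bt=d_1S_{\psi_\al},\qquad
\psi_\al(y)=\text{the $\tilde h_\al$-coordinate of }\si(y)\tilde f_\bt,\quad y\in U^-_\bt .
$$
Up to a nowhere vanishing factor, this is the element computed in \cite[Section 5]{M3}.

\begin{lemma}\label{residue}
Let $\psi$ be a functional on $U^-_{m\bt}$ and let $\la\in\Hc_{\bt,m}$ be generic. Then
$d_mS_\psi$ is regular at $\la$, and
$(d_mS_\psi)(\la)\propto\psi\bigl(\theta_{\bt,m}(\la)\bigr)\,\theta_{\bt,m}(\la)$.
\end{lemma}
\begin{proof}
Put $G=G_{m\bt}$. Then $d_mG^{-1}=\frac{d_m}{\det G}\operatorname{adj}G$, and the scalar
factor is regular and non-zero at $\la$. The symmetric matrix $G(\la)$ has corank one, so its
adjugate is a non-zero multiple of $\theta_{\bt,m}(\la)\tp\theta_{\bt,m}(\la)$.
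\end{proof}

\begin{lemma}\label{singular}
Let $V$ be a module with all weights $\leqslant\phi$ and $V[\phi]=\C v_b$. Take
$v_a\in V[\phi-\mu]$, $\mu>0$, and define $\psi$ on $U^-_\mu$ by $\si(y)v_a=\psi(y)v_b$.
Suppose that $G_{\mu'}(\la)$ is invertible for all $\mu'<\mu$, and that $S\in U^-_\mu$
satisfies $(y,S)_\la=\psi(y)$ for all $y\in U^-_\mu$. Then $V\tp V_\la$ has a singular vector
$$
u=v_a\tp v_\la+\dots+v_b\tp Sv_\la
$$
of weight $\la+\phi-\mu$. The omitted terms have first legs of weights strictly between those
of $v_a$ and $v_b$.
\end{lemma}
\begin{proof}
By the hypotheses, there is a tensor $u$ of this form such that pairing its second leg with
$yv_\la$ gives $\si(y)v_a$, for every $y\in U^-$. We have
$\Delta(e_\gm)=(1\tp q^{h_\gm})(e_\gm\tp1-1\tp f_\gm^\dagger)$. Pairing the second leg of
$(e_\gm\tp1-1\tp f_\gm^\dagger)u$ with $yv_\la$ gives $e_\gm\si(y)v_a-\si(f_\gm y)v_a=0$. That
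leg has only weights $\la-\mu'$ with $\mu'<\mu$, where the form is non-degenerate. Hence
$e_\gm u=0$.
\end{proof}

The formulas for $\Delta$ have two immediate consequences. First, for $x\in U^-_\nu$,
\begin{equation}\label{ends}
xu=xv_a\tp v_\la+\dots+q^{-(\phi,\nu)}\,v_b\tp xSv_\la .
\end{equation}
Second, let $z=\sum_\nu z_\nu$ be singular, with $z_\nu\in V[\nu]\tp V_\la$. Then
\begin{equation}\label{comp}
(e_\gm\tp q^{h_\gm})z_\nu+(1\tp e_\gm)z_{\nu+\gm}=0 .
\end{equation}
So a non-zero component with minimal $\nu$ is killed by all $1\tp e_\gm$, and one with maximal
$\nu$ is killed by all $e_\gm\tp1$.

\section{Factorization of Shapovalov elements}

Let $\phi$ be a dominant integral weight with $n=(\phi,\bt^\vee)>0$, and let $V$ be the simple
module with highest vector $v_b$ of weight $\phi$. The weight $\phi-n\bt=s_\bt\phi$ has
multiplicity one; let $v_a$ span its weight space. The functional $\psi$ on $U^-_{n\bt}$
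defined by $\si(y)v_a=\psi(y)v_b$ is non-zero, because $V$ is simple.

\begin{propn}\label{step}
Let $m\geqslant n$, let $\la\in\Hc_{\bt,m}$ be generic, and put $\la'=\la+\phi-n\bt$.
\begin{itemize}
\item[(i)] If $m=n$, then $\theta_{\bt,n}(\la)\propto(d_nS_\psi)(\la)$.
\item[(ii)] If $m>n$, then $\theta_{\bt,m}(\la)\propto\theta_{\bt,m-n}(\la')\,S_\psi(\la)$.
\end{itemize}
\end{propn}
\begin{proof}
Note that $\la'$ is a generic point of $\Hc_{\bt,m-n}$.

(i) By Lemma \ref{residue}, we have to show that $\psi$ does not kill
$\theta=\theta_{\bt,n}(\la)$. If it does, then (\ref{rep}) has a solution at $\la$, and Lemma
\ref{singular} gives a singular vector $u$. Thus $u$ and $v_b\tp\theta v_\la$ are independent
singular vectors of weight $\la'$ in $V\tp V_\la$.

The filtration (F4) leaves room for only one. Indeed, the quotient $V_{\la'}$ occurs once. By
(F2), a quotient $V_{\la'+\mu}$ with $\mu>0$ can contribute only if
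$[(\la'+\rho,\mu)+\frac12(\mu,\mu)]_q=0$. For $\mu\notin\Z\bt$ this is excluded by genericity.
For $\mu\in\Z\bt$ the left-hand side equals $\pm[\frac12(\mu,\mu)]_q\neq0$, since
$\la'\in\Hc_{\bt,0}$.

(ii) By Lemmas \ref{generic} and \ref{singular}, there is a singular vector
$u=v_a\tp v_\la+\dots+v_b\tp S_\psi(\la)v_\la$ of weight $\la'$. It defines a homomorphism
$V_{\la'}\to V\tp V_\la$. Hence $z=\theta_{\bt,m-n}(\la')u$ is singular, of weight
$\la+\phi-m\bt$. By (\ref{ends}),
$$
z_\phi\propto v_b\tp\theta_{\bt,m-n}(\la')S_\psi(\la)v_\la\neq0 .
$$
Let $\phi-\mu$ be a minimal weight with $z_{\phi-\mu}\neq0$. By (\ref{comp}), $V_\la$ has a
non-zero singular vector of weight $\la-m\bt+\mu$. So $\mu=0$ or $\mu=m\bt$, by Lemma
\ref{generic}. But $\phi-m\bt$ is not a weight of $V$, because
$s_\bt(\phi-m\bt)=\phi+(m-n)\bt>\phi$. Therefore $\mu=0$, and the second leg of $z_\phi$ is
singular.
\end{proof}

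Next we compare $V$ with the adjoint module.

\begin{lemma}\label{adjoint}
Suppose that $c=(\omega_\al,\bt^\vee)=1$ and take $\phi=\omega_\al$. Then $\psi_\al\propto\psi$.
\end{lemma}
\begin{proof}
Both functionals vanish on the part of weight $-\bt$ of the right ideal
$J=f_\al^2U^-+\sum_{\gm\neq\al}f_\gm U^-$. For $\psi$ this is because $\omega_\al-2\al$ and
$\omega_\al-\gm$ are not weights of $V$. For $\psi_\al$ it is because $\tilde\g[-2\al]=0$ and
$e_\gm\tilde\g[-\gm]=\C\tilde h_\gm$. By (F3), reversing the order of factors identifies
$U^-_\bt/(J\cap U^-_\bt)$ with $V[\omega_\al-\bt]$, which is a line.

It remains to see that $\psi_\al\neq0$. For $q=1$, the bracket of root vectors of weights
$\pm\bt$ is proportional to $\sum_\gm\ell_{\gm,\bt}h_\gm$, and $\ell_{\al,\bt}>0$. So some
monomial in the $e_\gm$ takes $\tilde f_\bt$ to a non-zero multiple of $\tilde h_\al$. The
same monomial does so for every $q$, since $e_\gm\tilde f_\nu\neq0$ whenever
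$\nu-\gm\in\Rm^+$.
\end{proof}

\begin{cor}\label{c=1}
If $c=1$, then $\theta_\bt$ is a Shapovalov element of degree $1$, and (\ref{fact}) holds for
all $m\geqslant1$ and all generic $\la\in\Hc_{\bt,m}$.
\end{cor}
\begin{proof}
We have $\theta_\bt\propto d_1S_\psi$ by Lemma \ref{adjoint}. The case $m=1$ is Proposition
\ref{step}(i). For $m>1$ the function $d_1$ has no zeros on $\Hc_{\bt,m}$, so part (ii) gives
$\theta_{\bt,m}(\la)\propto\theta_{\bt,m-1}(\la_1)\theta_\bt(\la)$. Now use induction on $m$.
\end{proof}

The condition $c=1$ cannot be dropped.

\begin{example}\label{ex}
Let $\g=\mathfrak{so}(5)$, with long simple root $\al$ and short simple root $\dt$, so that
$(\al,\al)=4$, $(\dt,\dt)=2$ and $(\al,\dt)=-2$. Take $\bt=\al+\dt$. Then $\ell_{\al,\bt}=1$
and $c=2$. Put $x=(\la,\dt)$ and $y=(\la,\al)$.

Since $\psi_\al(f_\dt f_\al)=0$, equation (\ref{rep}) gives
$e_\al e_\dt\theta_\bt(\la)v_\la=0$. Hence $\theta_\bt(\la)$ is a multiple of
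$$
p(x)=[x+2]_q\,f_\al f_\dt-[x]_q\,f_\dt f_\al .
$$
The shift $\nu_b-\bt$ is orthogonal to $\dt$. So (\ref{fact}) would make $p(x)^2v_\la$ singular
for a dense set of $\la\in\Hc_{\bt,2}$, and by continuity for all of them. At a point with
$x=0$ we have $p(x)^2\propto(f_\al f_\dt)^2$, and
$$
e_\al(f_\al f_\dt)^2v_\la=[y]_q\,f_\dt f_\al f_\dt v_\la+[y+2]_q\,f_\al f_\dt^2v_\la .
$$
The two monomials are independent, because the Serre relations have degrees $2\al+\dt$ and
$\al+3\dt$. The two coefficients never vanish together. Thus (\ref{fact}) fails for $m=2$,
whatever the value of $q$.
\end{example}

The gap in \cite{M3} is in the proof of Proposition 4.3 there. The vector called $v_a^m$
depends on $\la$ and may have a pole on $\Hc_{\bt,m}$. Hence the coefficient of $v_\la$ in the
regularized singular vector need not vanish.

\section{Shapovalov elements of degree 1}

We now allow any $c$. By Lemma \ref{residue}, the first assertion of the theorem reduces to
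showing that $\psi_\al$ does not kill all $\theta_{\bt,1}(\la)$ on a hyperplane. We do this by
sending $\la$ to infinity.

For $q=1$, let $e_\nu,f_\nu$ be root vectors of $\g$ with $[e_\nu,f_\nu]=h_\nu$. For $q\neq1$
we use Lusztig's root vectors, with the conventions of \cite[Chapters 6 and 8]{J}. These differ
from ours by a rescaling of the generators, which affects nothing below. Each pair $w\in W$,
$\dt\in\Pi$ with $w\dt=\bt$ gives root vectors $e_\bt=T_w(e_\dt)$ and $f_\bt=T_w(f_\dt)$. They
satisfy $\si(f_\bt)\propto e_\bt$, and they are the Chevalley generators if $\bt$ is simple.

\begin{lemma}\label{limit}
Let $D$ be a set of generic weights that is dense in one hyperplane of $\Hc_{\bt,1}$. Then the
span of the elements $\theta_{\bt,1}(\la)$, $\la\in D$, contains every root vector $f_\bt$.
\end{lemma}
\begin{proof}
Let $w\dt=\bt$ and put $\zeta=w(\rho-\omega_\dt)$. For $\nu\in\Rm^+$, the number $(\zeta,\nu)$
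is zero exactly when $\nu=\bt$, and negative exactly when $w^{-1}\nu<0$. For $t\to+\infty$
choose $\la_t\in D$ at a bounded distance from $t\zeta$ if $q=1$, and from $t\zeta/\hbar$
otherwise. Normalize $y_t=\theta_{\bt,1}(\la_t)$ to have length one in some norm on $U^-_\bt$,
and let $y\neq0$ be a limit point. It is enough to show that $y\propto f_\bt$.

Let $q=1$. Let $k$ be the PBW degree of $y$, and $\bar y$ its symbol, a polynomial in the
$f_\nu$. The vector $e_\nu yv_\la$ is an affine function of $\la$. Dividing
$e_\nu y_tv_{\la_t}=0$ by $t$, we see that its linear part vanishes at $\zeta$. The term of PBW
degree $k-1$ in that linear part is $(\zeta,\nu)\,\partial\bar y/\partial f_\nu$. So $\bar y$
involves only $f_\bt$. Its weight is $-\bt$, whence $k=1$ and $y\propto f_\bt$.

Let $q\neq1$, and let $\{\cdot,\cdot\}$ be the Drinfeld pairing of $U^-$ with $U^+$. By
\cite[6.15, 6.17]{J}, there are linear maps $r_\gm,r'_\gm$ of $U^-$ and non-zero scalars
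$\kappa_\gm$ such that, for $a\in U^-$ and $x\in U^+$,
$$
[e_\gm,a]\propto q^{h_\gm}r_\gm(a)-r'_\gm(a)q^{-h_\gm},\quad
\{a,e_\gm x\}=\kappa_\gm\{r_\gm(a),x\},\quad
\{a,xe_\gm\}=\kappa_\gm\{r'_\gm(a),x\}.
$$
As $y_tv_{\la_t}$ is singular, $r'_\gm(y_t)=q^{(2\la_t+2\rho-\bt,\gm)}r_\gm(y_t)$. Moving one
generator at a time, we obtain
\begin{equation}\label{trace}
\{y_t,xx'\}=q^{(2\la_t+2\rho-\bt,\nu)}\{y_t,x'x\},\qquad x\in U^+,\quad x'\in U^+_\nu .
\end{equation}
Order $\Rm^+$ by a reduced word for the longest element that begins with a reduced word for $w$
followed by $s_\dt$. The roots preceding $\bt$ are those with $(\zeta,\nu)<0$. The ordered
monomials in root vectors, with earlier roots on the right, form bases of $U^-$ and $U^+$ that
are dual up to scalars \cite[8.24, 8.29]{J}. Since $(\zeta,\bt)=0$, every such monomial of
weight $\bt$ other than $e_\bt$ ends with some $e_\nu$ for which $(\zeta,\nu)<0$. With
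$x'=e_\nu$, the factor in (\ref{trace}) tends to zero. So $y$ is orthogonal to all these
monomials, and $y\propto f_\bt$.
\end{proof}

Let $W_\al\subset W$ be generated by the simple reflections other than $s_\al$. It preserves
$\ell_{\al,\bt}$ and $c$. A root of minimal height in $W_\al\bt$ has non-positive inner products
with all simple $\gm\neq\al$, and hence a positive one with $\al$.

\begin{lemma}\label{coord}
If $\al\in\Pi_\bt$, then $\psi_\al(f_\bt)\neq0$ for some root vector $f_\bt$.
\end{lemma}
\begin{proof}
For $q=1$ this follows from $[e_\bt,f_\bt]=\sum_\gm\ell_{\gm,\bt}h_\gm$. Let $q\neq1$. The braid
group acts on $\tilde\g$, with $T_w(xv)=T_w(x)T_w(v)$ \cite{J,L1}. Therefore
$\si(f_\bt)\tilde f_\bt\propto T_w\tilde h_\dt$. We need a pair with $w\dt=\bt$ for which this
vector has a non-zero $\tilde h_\al$-coordinate.

Put $q_\gm=q^{(\gm,\gm)/2}$. On $\tilde\g[0]$, the operator $T_\gm$ fixes $\ker e_\gm$ and
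multiplies $\tilde h_\gm$ by $-q_\gm^2$. In the normalization of \cite[Theorem 0.6]{L2}, this
gives
\begin{equation}\label{braid}
T_\gm^{\pm1}\tilde h_\dt=\tilde h_\dt-q_\gm^{\pm1}a_{\gm\dt}\tilde h_\gm,\qquad
a_{\gm\dt}=[-(\gm,\dt^\vee)]_{q_\dt},\qquad \dt\neq\gm .
\end{equation}
Thus $T_\gm^{\pm1}$ changes only the $\tilde h_\gm$-coordinate. As
$T_{s_\gm w}=T_\gm^{\pm1}T_w$, the claim depends only on the orbit $W_\al\bt$. So we may assume
that $(\bt,\al)>0$. The case $\bt=\al$ is clear.

Otherwise, the roots in the plane spanned by $\al$ and $\bt$ form a root system with a basis
$\{\al,\al'\}\subset\Rm^+$. Either $\bt=s_\al\al'$, or $\g$ is of type $G_2$ and
$\bt=s_\al s_{\al'}\al$. In the second case, (\ref{braid}) shows that the
$\tilde h_\al$-coordinate of $T_\al T_{\al'}\tilde h_\al$ is $q^4[3]_q-q_\al^2$. This equals
$q^4+q^6$ or $q^2+q^4$, so it is not zero.

In the first case, write $\al=w\dt$ and $\al'=w\dt'$ with $w\in W$ and $\dt,\dt'\in\Pi$
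\cite[Ch.~VI, \S1.7]{B}. Let $w_\circ$ be the longest element of
$\langle s_\dt,s_{\dt'}\rangle$, and put $w'=s_{\dt'}w_\circ$ and $\dt''=-w_\circ\dt'$. Then
$w'\dt''=\dt'$, so $T_{w'}\tilde h_{\dt''}\propto\tilde h_{\dt'}$. The reduced word of $w'$
begins with $s_\dt$, so $T_{ws_\dt w'}=T_wT_\dt^{-1}T_{w'}$. Hence the pairs $(ws_\dt,\dt')$ and
$(ws_\dt w',\dt'')$, both of which represent $\bt$, give the vectors
$T_wT_\dt^{\pm1}\tilde h_{\dt'}$ up to scalars. By (\ref{braid}), the difference of these two
vectors is a non-zero multiple of $T_w\tilde h_\dt\propto\tilde h_\al$. So one of them has a
non-zero $\tilde h_\al$-coordinate.
\end{proof}

The next statement extends Example \ref{ex} to every pair with $c>1$. It also shows that no
other matrix element of weight $-\bt$ would repair (\ref{fact}).

\begin{propn}\label{fail}
Let $c>1$ and $\phi=\omega_\al/c$, and let $\psi\neq0$ be any functional on $U^-_\bt$. The
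generic $\la\in\Hc_{\bt,2}$ for which $\theta_{\bt,1}(\la+\phi-\bt)S_\psi(\la)v_\la$ is singular
are not dense in any hyperplane of $\Hc_{\bt,2}$.
\end{propn}
\begin{proof}
Suppose that they are. Let $V$ be the graded dual of $V_\phi$, with the action defined by
$\dagger$, and let $v_b$ span $V[\phi]$. The rule $\si(y)v=\psi_v(y)v_b$ identifies
$V[\phi-\mu]$ with the dual space of $U^-_\mu$. In particular, the singular vectors of $V$ are
the multiples of $v_b$, and $\psi=\psi_{v_a}$ for some $v_a\neq0$.

For $\la$ as in the statement, put $\la'=\la+\phi-\bt\in\Hc_{\bt,1}$ and take $u$ from Lemma
\ref{singular}. The vector $z=\theta_{\bt,1}(\la')u$ is singular. By (\ref{ends}) and our
assumption, so is $z_\phi$. If $z-z_\phi$ were non-zero, then (\ref{comp}) would give a singular
vector in $V$ of weight below $\phi$. So $z=z_\phi$, and (\ref{ends}) yields
$\theta_{\bt,1}(\la')v_a=0$. Lemma \ref{limit} now implies $f_\bt v_a=0$.

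The vectors on which a root vector acts nilpotently form a submodule. For a simple root this
follows from the Serre relations, and the general case follows by applying $T_w$. As
$v_b\in Uv_a$, the element $f_\bt$ is locally nilpotent on $L=Uv_b$. So are $e_\bt$, all
$e_\gm$, and the $f_\gm$ with $\gm\in\Pi\setminus\{\al\}$, since these $f_\gm$ kill $v_b$. Hence
the set of weights of $L$ is stable under $s_\bt$ and $W_\al$. It contains $\phi-k\al$ for all
$k\geqslant0$, because $(\phi,\al^\vee)=1/c$ is not an integer.

Choose $\bt'\in W_\al\bt$ with $(\bt',\al)>0$. The coefficient of $\al$ in $s_{\bt'}\al$ is
$1-c\,(\bt',\al^\vee)<0$. So for large $k$ the weight $s_{\bt'}(\phi-k\al)$ of $L$ is not
$\leqslant\phi$, a contradiction.
\end{proof}

Together, these results give the corrected form of \cite[Theorem 5.3]{M3}.

\begin{thm}\label{main}
Suppose that $q=1$ or that $q$ is not a root of unity. Let $\bt\in\Rm^+$, $\al\in\Pi_\bt$ and
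$c=(\omega_\al,\bt^\vee)$.
\begin{itemize}
\item[(a)] The rescaled matrix element
$\theta_\bt=\langle\tilde h_\al|\tilde f_\bt\rangle[\eta_\bt]_q$ is a Shapovalov element of
degree $1$.
\item[(b)] If $c=1$, then the product in (\ref{fact}) is a Shapovalov element of degree $m$, for
every $m\geqslant1$.
\item[(c)] If $c>1$, then for $m=2$ that product is not a Shapovalov element.
\end{itemize}
\end{thm}
\begin{proof}
By Lemma \ref{residue}, at generic $\la\in\Hc_{\bt,1}$ the value $\theta_\bt(\la)$ is a multiple
of $\theta_{\bt,1}(\la)$, and it vanishes only if $\psi_\al$ kills $\theta_{\bt,1}(\la)$. By
Lemmas \ref{limit} and \ref{coord}, this cannot happen at all generic points of a hyperplane.
This proves (a). Part (b) is Corollary \ref{c=1}. By (a), we have
$\theta_\bt(\la_1)\propto\theta_{\bt,1}(\la_1)$ for a dense set of generic $\la\in\Hc_{\bt,2}$.
So (c) follows from Proposition \ref{fail} with $\psi=\psi_\al$.
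\end{proof}

For $c>1$, Proposition \ref{step} with $\phi=\omega_\al$ takes the place of (\ref{fact}): it
lowers $m$ in steps of $c$. Every positive root $\bt$ admits some $\al\in\Pi_\bt$ with
$c\leqslant2$. Indeed, $\bt^\vee$ is bounded by the maximal root of its support in the dual root
system, and every maximal root has a coefficient $1$ or $2$. If $c=2$, then $\theta_{\bt,m}$ is a
product of $\lfloor m/2\rfloor$ shifted matrix elements of weight $-2\bt$. For even $m$ the
leftmost of them is multiplied by $d_2$, and for odd $m$ there is one more factor on the left, a
shifted $\theta_\bt$. All these factors are given by the summation formula of \cite{M1}. Thus
every Shapovalov element has an explicit factorized form, including those of the three roots
left open in \cite{M2}.

\end{document}
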